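\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\p}{\varphi}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Weakly Corson compacta and the binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Russo and Somaglia answered a question of Kalenda by showing that the full binary tree of height $\omega_1+1$ is not weakly Corson, although all its closed subspaces are Valdivia. We give a short proof of this theorem directly from the definitions. The same argument shows, in ZFC, that every weakly Corson compact space has a dense set of $G_\delta$ points, which answers another question of Kalenda.
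\end{abstract}
\maketitle

\section{Introduction}

The \textit{support} of a point $x\in[0,1]^\Gamma$ is the set $\supp x=\{\gamma\in\Gamma\colon x(\gamma)\neq0\}$. We write
\[
\Sigma(\Gamma)=\{x\in[0,1]^\Gamma\colon \supp x \text{ is countable}\}
\]
and give this set the topology of pointwise convergence. The compact spaces that embed in some $\Sigma(\Gamma)$ are the \textit{Corson} compacta. More generally, a compact space $K$ is called \textit{Valdivia} if, for some embedding $h$ of $K$ in a cube $[0,1]^\Gamma$, the points $z$ with $h(z)\in\Sigma(\Gamma)$ are dense in $K$. Both classes are surveyed in \cite{K2}.

In \cite{K1} Kalenda studied two wider classes of compact spaces. The \textit{weakly Valdivia} compacta are the continuous images of Valdivia compacta, and the \textit{weakly Corson} compacta are those that are continuous images of a countably compact subset of some $\Sigma(\Gamma)$. He asked whether the second class is the hereditary part of the first.

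\begin{question}[{Kalenda, \cite[Question 2]{K1}}]\label{q: main}
If all closed subspaces of a compact space are weakly Valdivia, must the space be weakly Corson?
\end{question}

Russo and Somaglia \cite[Example 4.5]{RS} showed that the answer is negative: in the coarse wedge topology, the full binary tree of height $\omega_1+1$ is hereditarily Valdivia and is not weakly Corson. For the second assertion they introduce a finer topology on trees, prove that it is maximal countably compact, and identify its \v{C}ech--Stone compactification with a larger tree. Together with the stability of countably compact subsets of $\Sigma$-products under quotient maps \cite[Lemma 2.1]{K1}, this yields a characterisation of weakly Corson trees \cite[Theorem 4.2]{RS}. The problem is thereby reduced to Somaglia's result that a certain tree of height $\omega_1+2$ is not Valdivia \cite[Example 4.3]{S}.\smallskip

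The purpose of this note is to prove the theorem of Russo and Somaglia without any of these steps; in particular, their characterisation is neither used nor reproved. Given a map from a countably compact subset of $\Sigma(\Gamma)$ onto the tree, we climb along a branch so that, at each of $\omega_1$ stages, every preimage of the current cone is forced to have a new nonzero coordinate. The top of the branch then has no preimage. Building a branch in $\omega_1$ steps is also the idea of the Baire category argument in \cite[Proposition 4.2]{S}, and the use of sequences with disjoint supports is a standard device in $\Sigma$-products. The point here is that the two can be applied directly to the given map.\smallskip

Section \ref{s: tree} contains a shorter proof of \cite[Proposition 2.3]{RS}, that trees of height at most $\omega_1+1$ are hereditarily Valdivia. In Section \ref{s: wc} we carry out the recursion and obtain the main result, Theorem \ref{t: main}. The recursion makes sense in any weakly Corson compactum, and in Section \ref{s: gdelta} we use it to answer Kalenda's question on $G_\delta$ points.

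Throughout, spaces are Hausdorff. A space is \textit{countably compact} if every sequence in it has a cluster point, a property that passes to closed subspaces. We use two textbook facts \cite{E}: a countably compact metrisable space is compact, and a continuous image of a compact metrisable space is compact and metrisable, hence separable.

\section{Closed subspaces of trees}\label{s: tree}

By a \textit{tree} we mean a partially ordered set $T$ with a least element, in which every chain has a supremum and the strict predecessors of each node are well-ordered. Their order type is the \textit{height} of the node. The tree has \textit{height at most $\omega_1+1$} if all its nodes have height at most $\omega_1$. As in \cite{RS}, $I(T)$ consists of the least element and the nodes of successor height, and $V_t=\{s\in T\colon t\leq s\}$ is the \textit{cone} above $t$.

Trees always carry the \textit{coarse wedge topology}, that is, the coarsest topology in which $V_r$ is clopen for every $r\in I(T)$. It has a base of clopen sets, and it is compact and Hausdorff \cite[Corollary 3.5]{N}. We record the usual separation property.

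\begin{fact}\label{f: separation}
If $s,t\in T$ and $s\not\leq t$, then $s\in V_r$ and $t\notin V_r$ for some $r\in I(T)$.
\end{fact}

\begin{proof}
Take the least $r\leq s$ with $r\not\leq t$. If $r$ had limit height, it would be the supremum of its strict predecessors, all of which are below $t$. Thus $r\in I(T)$.
\end{proof}

Somaglia \cite[Theorem 4.1]{S} used the clopen cones to prove that trees of height at most $\omega_1+1$ are Valdivia. Their traces work for every closed subspace, provided that equal traces are counted only once.

\begin{proposition}[{\cite[Proposition 2.3]{RS}}]\label{p: Valdivia}
In a tree $T$ of height at most $\omega_1+1$, every closed subspace $S$ is Valdivia.
\end{proposition}

\begin{proof}
Let $\U$ be the set of all subsets of $S$ of the form $S\cap V_r$, $r\in I(T)$. The map $h\colon S\to[0,1]^{\U}$, $h(s)=(\mathbf{1}_U(s))_{U\in\U}$, is continuous, and it is injective by Fact \ref{f: separation}. Hence it is an embedding. It suffices to find, in each nonempty clopen subset $W$ of $S$, a point that lies in only countably many members of $\U$. Any node of countable height will do, so assume that all nodes of $W$ have height $\omega_1$. In particular, they are maximal in $T$.

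We claim that $W$ is finite. Otherwise some countable $A\subseteq W$ has an accumulation point $s\in W$. For each $a\in A\setminus\{s\}$, Fact \ref{f: separation} gives $r_a\in I(T)$ with $r_a<s$ and $a\notin V_{r_a}$. As $s$ has height $\omega_1$, some $r\in I(T)$ with $r<s$ lies above all the $r_a$. Then $V_r$ is a neighbourhood of $s$ that misses $A\setminus\{s\}$, a contradiction.

Now fix $s\in W$. The set $\{s\}$ is open in $S$ and, by Fact \ref{f: separation}, it is the intersection of the decreasing compact sets $S\cap V_r$, where $r\in I(T)$ and $r<s$. So $S\cap V_r=\{s\}$ for one such $r$. Every other member of $\U$ containing $s$ equals $S\cap V_q$ for some $q<r$, and there are only countably many such $q$.
\end{proof}

\section{Chains of closed sets in weakly Corson compacta}\label{s: wc}

For $X\subseteq\Sigma(\Gamma)$ and $C\subseteq\Gamma$, put
\[
X_C=\{x\in X\colon \supp x\subseteq C\}.
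\]
This set is closed in $X$ and embeds in $[0,1]^C$. Therefore it is compact and metrisable whenever $X$ is countably compact and $C$ is countable.

\begin{lemma}\label{l: supports}
Let $Y\subseteq\Sigma(\Gamma)$ be countably compact and let $C\subseteq\Gamma$ satisfy $Y_C=\emptyset$. Then some countable set $E\subseteq\Gamma\setminus C$ meets the support of every point of $Y$.
\end{lemma}

\begin{proof}
If not, we can choose $y_n\in Y$, $n\in\omega$, recursively so that $\supp y_n$ misses the countable set $\bigcup_{k<n}(\supp y_k\setminus C)$. For each $\gamma\notin C$, at most one $y_n(\gamma)$ is nonzero. Hence any cluster point of $(y_n)_{n\in\omega}$ in $Y$ belongs to $Y_C$, a contradiction.
\end{proof}

Call a nonempty family $\F$ of sets \textit{$\sigma$-closed} if the intersection of each nonempty countable chain in $\F$ contains a member of $\F$.

\begin{proposition}\label{p: key}
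Let $\F$ be a $\sigma$-closed family of nonempty closed subsets of a weakly Corson compact space $K$. Then there are $F\in\F$ and a compact metrisable set $M\subseteq K$ such that $M$ meets every member of $\F$ contained in $F$.
\end{proposition}

\begin{proof}
Suppose not, and let $\p\colon X\to K$ be a continuous surjection, where $X\subseteq\Sigma(\Gamma)$ is countably compact. We choose decreasing sets $F_\alpha\in\F$ and pairwise disjoint countable sets $E_\alpha\subseteq\Gamma$, for $\alpha<\omega_1$, such that
\[
E_\alpha\cap\supp x\neq\emptyset\quad\text{for every } x\in\p^{-1}(F_\alpha).
\]
At stage $\alpha$, take $F\in\F$ contained in all the previous $F_\beta$, and let $C=\bigcup_{\beta<\alpha}E_\beta$. Since $C$ is countable, $\p(X_C)$ is compact and metrisable. By our assumption, it misses some $F_\alpha\in\F$ with $F_\alpha\subseteq F$. The countably compact set $Y=\p^{-1}(F_\alpha)$ then satisfies $Y_C=\emptyset$, and Lemma \ref{l: supports} provides $E_\alpha\subseteq\Gamma\setminus C$.

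As $K$ is compact and $\p$ is onto, there is $x\in X$ with $\p(x)\in\bigcap_{\alpha<\omega_1}F_\alpha$. The countable set $\supp x$ meets each of the uncountably many disjoint sets $E_\alpha$, which is impossible.
\end{proof}

The \textit{full binary tree of height $\omega_1+1$} is the set $B=\bigcup_{\alpha\leq\omega_1}\{0,1\}^\alpha$, ordered by extension. The height of a node is its length, and the supremum of a chain is its union. We can now derive the negative answer to Question \ref{q: main}.

\begin{theorem}[Russo and Somaglia, \cite{RS}]\label{t: main}
Every closed subspace of the compact space $B$ is Valdivia, and hence weakly Valdivia, but $B$ is not weakly Corson.
\end{theorem}

\begin{proof}
The first assertion is a case of Proposition \ref{p: Valdivia}. For the second, consider the family of clopen sets $\F=\{V_t\colon t\in I(B)\}$. It is $\sigma$-closed: the union $u$ of a countable chain in $I(B)$ has countable length, so $u^\frown0$ belongs to $I(B)$ and extends the whole chain. Moreover, each $V_t\in\F$ contains uncountably many pairwise disjoint members of $\F$, namely the cones above the nodes
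\[
t^\frown 0^{\xi}{}^\frown 1\qquad(\xi<\omega_1),
\]
where $0^\xi$ is the zero sequence of length $\xi$. These cones are open, so no separable subspace of $B$ meets them all. By Proposition \ref{p: key}, $B$ is not weakly Corson.
\end{proof}

\section{An application to \texorpdfstring{$G_\delta$}{G delta} points}\label{s: gdelta}

It is classical that the $G_\delta$ points of a Corson compactum are dense (see \cite[Theorem 3.3]{K2}). This leads to the other problem from \cite{K1} that we consider.

\begin{question}[{Kalenda, \cite[Question 1]{K1}}]
Are the $G_\delta$ points dense in every weakly Corson compact space?
\end{question}

A positive answer was known under the continuum hypothesis (see \cite[Section 5]{RS} and the reference given there), and in ZFC for trees \cite[Proposition 5.2]{RS}. Kalenda \cite{K3} obtained the same conclusion for compacta covered by countably many subspaces, each homeomorphic to a countably compact subset of a $\Sigma$-product. We are not aware of an earlier ZFC proof of the general case, which follows from Proposition \ref{p: key} with a different choice of $\F$.

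\begin{theorem}
The $G_\delta$ points of a weakly Corson compact space $K$ are dense in $K$.
\end{theorem}

\begin{proof}
Let $U\subseteq K$ be nonempty and open, and let $\F$ consist of the nonempty closed $G_\delta$ subsets of $K$ contained in $U$. By Urysohn's lemma, every neighbourhood of a point of $K$ contains a closed $G_\delta$ set containing that point. Thus $\F$ is nonempty, and by compactness it is $\sigma$-closed. Take $F$ and $M$ as in Proposition \ref{p: key}.

If there were a point $z\in F\setminus M$, we could choose a closed $G_\delta$ set $Z$ with $z\in Z\subseteq K\setminus M$. Then $F\cap Z$ would be a member of $\F$ contained in $F$ and missing $M$. Hence $F\subseteq M$, and so $F$ is metrisable. Each point of $F\subseteq U$ is therefore $G_\delta$ in $F$, and consequently in $K$.
\end{proof}

\end{document}
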